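\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BM}{B_{\mathrm M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Clusters of 2--quad type solutions and Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which closed, orientable 3--manifolds have a face-pair-reduced, face-generic triangulation with a cluster of three 2--quad type solutions, and which have a 0--efficient triangulation with such a cluster. Among irreducible manifolds, these are the manifolds containing a Klein bottle, together with two, respectively three, further examples. As an application, we remove the non-orientable surface of genus 3 from a theorem of Luo and Tillmann, and show that every maximum of the volume function on circle-valued angle structures is smooth for a minimal triangulation of a closed, orientable hyperbolic 3--manifold.
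\end{abstract}

\noindent\textbf{AMS Classification}\quad 57K30, 57Q15\\
\textbf{Keywords}\quad 3--manifold, triangulation, normal surface, circle-valued angle structure

\section{Introduction}

A triangulation of a closed 3--manifold gives rise to Haken's linear equations for normal surfaces and to Thurston's algebraic gluing equations. Luo~\cite{Luo13,Luo11} connected the two systems by maximising a volume function on the space of circle-valued angle structures. A smooth maximum yields a solution of the generalised Thurston equation, in which the product of the shapes around each edge is $\pm1$. A non-smooth maximum yields a \emph{cluster of three 2--quad type solutions}, or \emph{cluster} for short. This consists of a tetrahedron with quadrilateral types $q_1,q_2,q_3$ and real solutions $z_1,z_2,z_3$ of Haken's equations, not necessarily distinct, such that $z_i$ has at most two non-zero quadrilateral coordinates and $z_i(q_i)\neq0$.

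The topological meaning of a cluster was investigated by Luo and Tillmann~\cite{LT}. Their Theorem~1 concerns triangulations of a closed, orientable 3--manifold $M$ that are minimal, or that are face-pair-reduced and face-generic (see Definition~\ref{def:classes}). It states that a cluster forces $M$ to be reducible, toroidal or Seifert fibred, or to contain a non-orientable surface of genus 3. We know of no stronger restriction in the literature. The last alternative leaves infinitely many hyperbolic manifolds undecided, for instance the $2/n$ surgeries on the figure eight knot with $n\ge3$ odd.

This paper gives a necessary and sufficient condition, and also treats the 0--efficient triangulations of Jaco and Rubinstein~\cite{JR}, which need not be face-pair-reduced. We write $T^3$ for the 3--torus. Surfaces contained in $M$ are understood to be embedded.

\begin{thm}\label{thm:main}
Let $M$ be a closed, connected, orientable 3--manifold.
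\begin{enumerate}
\item $M$ has a face-pair-reduced, face-generic triangulation with a cluster if and only if $M$ contains a Klein bottle, or $T^3$ is a connected summand of $M$, or $M=S^3$.
\item $M$ has a 0--efficient triangulation with a cluster if and only if either $M$ is irreducible and contains a Klein bottle, or $M$ is one of $S^3$, $L(5,2)$, $T^3$.
\item If $M$ is irreducible and has a minimal triangulation with a cluster, then $M$ contains a Klein bottle or is one of $S^3$, $\RR P^3$, $L(3,1)$, $L(5,2)$, $T^3$. Each of these five manifolds has such a triangulation, and none of them contains a Klein bottle.
\end{enumerate}
\end{thm}

A closed, orientable 3--manifold containing a Klein bottle is reducible, toroidal or Seifert fibred. Hence the surface of genus 3 can be deleted from the theorem of Luo and Tillmann, and their toroidal and Seifert fibred cases reduce to a single condition with five exceptions. The existence of a cluster at a non-smooth maximum is \cite[Theorems 4.2 and 4.4]{Luo11}, where the second result is due to Futer and Gu\'eritaud. Combining this and \cite[Theorem 1.2]{Luo11} with Theorem~\ref{thm:main} gives the following.

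\begin{cor}\label{cor:smooth}
Let $M$ be a closed, orientable, irreducible 3--manifold that contains no Klein bottle and is not $S^3$, $\RR P^3$, $L(3,1)$, $L(5,2)$ or $T^3$; for example, let $M$ be hyperbolic. Take a triangulation of $M$ that is minimal, or 0--efficient, or face-pair-reduced and face-generic. Then every maximum of the volume function on circle-valued angle structures is smooth, and the generalised Thurston equation has a solution.
\end{cor}

The corollary makes no claim about Thurston's original equation. Luo's conjectured alternative between that equation and clusters was recently disproved by Guo~\cite{Guo} for $L(3,1)$.

We use the twisted squares, companion squares and capped surfaces of \cite{LT}, as well as its idea of excluding a configuration because it does not fit into a spherical vertex link. In \cite{LT}, the analysis stops once a pair of squares forms a non-orientable surface. We continue past this point, by comparing the cyclic orders of tetrahedra at the two ends of an edge. The outcome is Theorem~\ref{thm:cluster}, which applies to every triangulation without cone or dunce faces. It is proved in Section~\ref{sec:cluster}, after preparations in Sections~\ref{sec:faces} and~\ref{sec:squares}. Section~\ref{sec:copies} deduces the necessary conditions in Theorem~\ref{thm:main}, and Section~\ref{sec:examples} contains the constructions. The proof of Theorem~\ref{thm:main} does not use geometrisation.

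The Klein bottle condition is not sufficient for minimal triangulations (Remark~\ref{rem:loop}), and we do not determine which manifolds containing a Klein bottle have a minimal triangulation with a cluster.

\section{Faces and vertex links in triangulations}\label{sec:faces}

Throughout, $M$ is a closed, connected, orientable 3--manifold. Triangulations are obtained by pairing the faces of finitely many 3--simplices, and may be singular, as in \cite{JR,LT}.

\subsection{Words and corners}

An oriented edge of the triangulation is called a \emph{letter}. The reverse of $x$ is $\bar x\ne x$, and $x^\pm$ stands for either of the two. If the vertices of a tetrahedron are labelled $0,1,2,3$ before identification, then $[ij]$ is the letter running from $i$ to $j$. The face $ijk$ has the \emph{word} $[ij][jk][ki]$. Words are taken up to cyclic permutation and inversion. We record a \emph{corner} of a polygon by the two letters leaving it, so consecutive letters $xy$ of a word give a corner $\{\bar x,y\}$.

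With $x,y,z$ on distinct edges, the possible faces are the \emph{triangle} $xyz$, the \emph{M\"obius face} $xxy$ with \emph{boundary edge} $y$, the \emph{3--fold face} $xxx$, the \emph{cone} $x\bar xy$ and the \emph{dunce face} $xx\bar x$.

\begin{defn}\label{def:classes}
A triangulation is
\begin{enumerate}
\item \emph{cone-free} if it has no cone or dunce face; equivalently, the three letters leaving any vertex of any tetrahedron are distinct;
\item \emph{face-generic} \cite{LT} if it has only triangle and M\"obius faces, and no tetrahedron has more than two M\"obius faces;
\item \emph{face-pair-reduced} \cite{LT} if, whenever two distinct faces have corners with the same letters, these letters lie on one edge and the faces are M\"obius faces with distinct boundary edges;
\item \emph{0--efficient} \cite{JR} if every normal 2--sphere is a vertex link.
\end{enumerate}
\end{defn}

\subsection{The link graph}

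The vertex links are triangulated 2--spheres. Their vertices are the initial ends of the letters, and we identify them with the letters. Place a \emph{node} in each triangle of a link and join it by three \emph{legs} to the vertices of that triangle. This gives the \emph{link graph} $\Gamma$, which is embedded in the union of the links.

Given a labelled tetrahedron $\sigma$, let $T_i$ be its node at vertex $i$. For a suitable orientation of $M$, the anticlockwise orders of the legs are
\begin{equation}\label{eq:rot}
\begin{aligned}
T_0&=([01],[02],[03]), & T_1&=([10],[13],[12]),\\
T_2&=([23],[20],[21]), & T_3&=([32],[31],[30]).
\end{aligned}
\end{equation}
We use two properties of $\Gamma$.
\begin{enumerate}
\item[(L1)] A cycle in $\Gamma$ separates the sphere containing it. When an oriented cycle passes through a node, the side on which the third leg lies is determined by whether the cyclic order there is (in, out, third) or (out, in, third).
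\item[(L2)] The legs at $x$ and the legs at $\bar x$ both correspond to the dihedral \emph{wedges} of tetrahedra around the edge $x$. The two resulting anticlockwise orders on the wedges are opposite.
\end{enumerate}

\subsection{Summands and Klein bottles}

\begin{lem}\label{lem:summand}
Let $M$ be triangulated.
\begin{enumerate}
\item Suppose a tetrahedron $\sigma$ has six distinct edges, and a tetrahedron $\sigma'$ has edges $[ij]'=[ji]$ for all $i\ne j$. Then $T^3$ is a connected summand of $M$.
\item If two faces have words $xx\bar u$ and $uux$, with $x,u$ on distinct edges, then $L(5,2)$ is a connected summand of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the union of the eight faces in (1), or of the two faces in (2). In each case there is a model manifold containing a copy of $Y$ whose complement consists of open balls. For (1) it is $\RR^3/\Z^3$, decomposed into the standard simplex $\sigma$, the simplex $\sigma'=-\sigma$ and an octahedron. For (2) it is the one-tetrahedron triangulation of $L(5,2)$.

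The corners of $Y$ form a graph on its letters: the 1--skeleton of the cuboctahedron in (1), and $K_4$ in (2). Both graphs are simple and 3--connected. So $Y$ has one vertex, and by Whitney's theorem~\cite{Wh} the graph has only one embedding in the sphere up to homeomorphism. This gives a homeomorphism, respecting $Y$, from a ball around the vertex in $M$ to a ball around the vertex in the model. At least three sheets of $Y$ meet along each edge, and they are matched in the same way at both ends. The homeomorphism therefore extends over neighbourhoods of the edges, and then of the faces. Hence $M$ contains a punctured copy of the model.
\end{proof}

The next lemma is standard; compare \cite{Ru}.

\begin{lem}\label{lem:klein}
Suppose $M$ is irreducible and contains a Klein bottle $K$, with $\pi_1(K)=\langle x,y\mid x^2y^2\rangle$. Then $\pi_1(K)$ injects into $\pi_1(M)$, or $\pi_1(M)$ is finite of order divisible by four. No essential simple closed curve on $K$ is null-homotopic in $M$. If $M\neq L(4,1)$, then $x\ne y^{\pm1}$ in $\pi_1(M)$.
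\end{lem}

\begin{proof}
Up to conjugacy and inversion, the essential simple closed curves on $K$ are $x$, $y$, $x^2$ and $t=xy$. The boundary of a regular neighbourhood of $K$ is a torus with basis $x^2,t$. If this torus is incompressible, then $\pi_1(K)$ injects. Otherwise the exterior of $K$ is a solid torus, with meridian $x^{2m}t^n$ say, and $M$ is Seifert fibred. We have $mn\neq0$, since $\pi_1(M)$ is neither $\Z$ nor $\Z_2*\Z_2$. The kernel of $\pi_1(K)\to\pi_1(M)$ is the lattice spanned by $(m,n)$ and $(m,-n)$, so $\pi_1(M)$ has order $4|mn|$. This lattice contains neither $x^2=(1,0)$ nor $t=(0,1)$. It contains $xy^{-1}=(1,1)$ only if $|m|=|n|=1$, and then $M=L(4,1)$.
\end{proof}

\subsection{Edges in 0--efficient triangulations}

We need two results of Jaco and Rubinstein \cite[Proposition 5.1 and Theorem 6.1]{JR}. If $M$ has a 0--efficient triangulation, then $M$ is irreducible and is not $\RR P^3$, so it contains no projective plane; moreover, the triangulation has one vertex unless $M=S^3$. If $M$ is irreducible and is not $\RR P^3$ or $L(3,1)$, then its minimal triangulations are 0--efficient. The following is an instance of their barrier argument.

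\begin{lem}\label{lem:ball}
In a 0--efficient triangulation of $M\ne S^3$, no edge loop lies in an embedded 3--ball. The triangulation is cone-free.
\end{lem}

\begin{proof}
If the edge $e$ lies in the interior of a ball, then the boundary of that ball bounds no ball in $M\setminus e$. Haken's normalisation of this sphere takes place in $M\setminus e$, and at each stage some component bounds no ball there. We obtain a normal sphere disjoint from $e$, which cannot be the vertex link.

Suppose a face has word $x\bar xy$, where $y=x^\pm$ is allowed. Remove a small ball around the vertex. If $y=x^\pm$, push the first two sides of the face, glued together, off the third. The corner between the first two sides is a circle in the link, which we cap off in the vertex ball. This gives an embedded disc whose boundary is isotopic to $y$, so $y$ lies in a ball.
\end{proof}

\section{Squares and tetrahedra in cone-free triangulations}\label{sec:squares}

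\subsection{Squares and their companions}\label{subsec:comp}

The (twisted) \emph{square} $ijkl$ of a tetrahedron is a properly embedded disc with boundary word $[ij][jk][kl][li]$. These four edges are its \emph{sides}, and the other two edges are its \emph{diagonals}. A corner of a square is represented in $\Gamma$ by a path of two legs.

Each square $S$ corresponds to the quadrilateral type that meets its four sides. If these lie on the unoriented edges $e_1,e_2,e_3,e_4$, in this order, let
\[
w(S)=\pm(e_1-e_2+e_3-e_4)
\]
in the real vector space spanned by the edges. The signs are determined by the orientation of $M$, and the three vectors of a tetrahedron sum to zero. Real numbers $z(S)$ are the quadrilateral coordinates of a solution of Haken's equations if and only if they satisfy the $Q$--matching equations $\sum_S z(S)w(S)=0$; see \cite{To} and \cite[\S3.2]{Luo11}.

If $w(S)\neq0$, then a \emph{companion} of $S$ is a square $P\ne S$ such that $w(P)$ is a non-zero multiple of $w(S)$. Thus $\sigma$ carries a cluster if and only if each of its squares either has vector zero or has a companion. In particular, $\sigma$ carries a cluster if one of its squares has word $xxyy$, or if another tetrahedron has the same three pairs of opposite edges.

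For the rest of this section, the triangulation is cone-free. With different symbols denoting letters on distinct edges, a square is of \emph{type $A$} if its word is $abcd$, of \emph{type $\BM$} if its word is $xbxc$, and \emph{projective} if its word is $abab$. In \cite{LT}, a square of type $\BM$ is called a M\"obius square of type $B$.

\subsection{Surfaces made from squares}

The following is a version of the capping construction in \cite[\S3.2]{LT}.

\begin{lem}\label{lem:cap}
Take one square, or two squares in distinct tetrahedra, or two distinct faces. Suppose their sides are grouped into pairs, so that paired sides lie on the same edge and no two pairs are interleaved in the cyclic order around an edge. Then the closed surface obtained by gluing the paired sides embeds in $M$.
\end{lem}

\begin{proof}
Remove small balls around the vertices, and pull the different pairs at each edge apart. This gives a properly embedded copy of the surface with a disc removed at each of its vertices. The boundary circles bound disjoint discs in the vertex balls.
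\end{proof}

Hence a projective square gives a projective plane. If $x,y,z$ are on distinct edges, then each of the following gives a Klein bottle:
\begin{equation}\label{eq:klein}
\text{a square } xxyy,\quad \text{a square } xyx\bar y,\quad \text{a square } xxxx,\quad \text{two faces } xyz,\ \bar x\bar yz.
\end{equation}
For $xxxx$, note that only one of the three pairings of four sheets around an edge is interleaved, and that both pairings of adjacent sides give a Klein bottle. In particular, if $M$ contains no Klein bottle, then $w(S)\neq0$ for every square $S$.

Suppose that $S$ and $P$ are squares in distinct tetrahedra, and that a word of $P$ is obtained from a word of $S$ by replacing some letters by their reverses. Let $k(S,P)$ be the least number of letters that must be reversed. If $k(S,P)=0$, we call $P$ a \emph{copy} of $S$. Gluing the corresponding sides of two abstract squares whose words differ in $k$ letters gives a closed surface $F$. Tracing the corners gives the following, for both possible patterns when $k=2$:
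\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
k&0&1&2&3&4\\ \hline
\text{vertices of }F&4&3&2&1&2\\
F&S^2&\RR P^2&\text{Klein bottle}&\#^3\RR P^2&\text{torus}
\end{array}
\end{equation}

\begin{lem}\label{lem:pairs}
Suppose $M$ contains no Klein bottle, and let $S$ be a square of type $A$ or $\BM$ with companion $P$. Then $P$ lies in another tetrahedron, $k(S,P)$ is defined, and $k(S,P)\neq2$. If $S$ is of type $\BM$, then $k(S,P)\le1$.
\end{lem}

\begin{proof}
The non-zero entries of $\pm w(S)$ are $1,1,-1,-1$ or $2,-1,-1$. Hence $w(P)=\pm w(S)$, and $P$ has the same two pairs of opposite edges as $S$. If $S$ and $P$ lay in one tetrahedron, they would share one pair of opposite sides. Their other pairs would then lie on the same edges, and the third square would have vector zero. So $P$ lies in another tetrahedron, and $k(S,P)$ is defined.

In type $A$ there are only two sheets at each edge, so $k(S,P)=2$ would give a Klein bottle by Lemma~\ref{lem:cap}. Now let $S=xbxc$. There are two ways to match the sides of $P$ with those of $S$, given by the readings
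\[
x^{\varepsilon_1}b^{\varepsilon_2}x^{\varepsilon_3}c^{\varepsilon_4}
\quad\text{and}\quad
x^{-\varepsilon_3}b^{-\varepsilon_2}x^{-\varepsilon_1}c^{-\varepsilon_4}
\]
of $P$. The two numbers of reversed letters add up to four. If both equal two, then both pairings give a Klein bottle, and at most one of them is interleaved. This is impossible, so $k(S,P)\le1$.
\end{proof}

\begin{lem}\label{lem:near}
Suppose that $S$ has at least three distinct edges and $P$ is a copy of $S$, or that $S$ is of type $A$ or $\BM$ and $k(S,P)=1$. Then the pairs of corresponding sides are not interleaved. Hence Lemma~\ref{lem:cap} gives an embedded sphere or projective plane, respectively.
\end{lem}

\begin{proof}
We may assume that an edge $e$ occurs twice in $S$; no other edge is repeated. Some corner of $S$ lies between a side on $e$ and a side on another edge, with neither side reversed in $P$. This corner and the corresponding corner of $P$ form a cycle $\gamma$ in $\Gamma$ through one end of $e$. The other six corners form a graph with even degrees. It meets $\gamma$ only at that end of $e$, where it has degree two. By (L1), its two legs there lie on the same side of $\gamma$.
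\end{proof}

\subsection{Types of tetrahedra}

In place of the classification of face-generic tetrahedra in \cite[\S3.4]{LT}, we use a coarser statement that holds in all cone-free triangulations.

\begin{lem}\label{lem:types}
Suppose $M$ contains no Klein bottle. Then each tetrahedron $\sigma$ has
\begin{enumerate}
\item a square of type $A$ or $\BM$, or
\item a projective square or a 3--fold face, or
\item at least three M\"obius faces, two of which are as in Lemma~\ref{lem:summand}(2).
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (1) and (2) fail. None of the squares in \eqref{eq:klein} occurs.

First suppose that no two opposite edges of $\sigma$ are identified. Then each of the three squares has a pair of identified adjacent sides. If two of these pairs overlap, then three identified edges meet at a vertex or bound a face. This gives a cone, dunce or 3--fold face. So the three pairs partition the six edges of $\sigma$, and are centred at distinct vertices. After relabelling,
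\[
[30]=[01]=a,\qquad [31]=[12]=b,\qquad [32]=[20]=c .
\]
Then $T_0=(a,\bar c,\bar a)$, $T_1=(\bar a,\bar b,b)$, $T_2=(\bar c,c,\bar b)$ and $T_3=(c,b,a)$. By (L1), the cycle $T_0,\bar a,T_1,b,T_3,a$ separates $c$ from $\bar c$. But $T_2$ is joined to both, a contradiction.

We may therefore assume that $[01]=[23]=x$. Put $b=[12]$, $c=[30]$, $u=[02]$ and $v=[13]$. The square $0123$ has word $xbxc$. It is not of type $\BM$, not projective, and not in \eqref{eq:klein}. So exactly one of $b,c$ lies on the edge $x$. By symmetry and cone-freeness we may take $b=x$. Cone-freeness at the vertices $1$ and $2$ shows that neither $u$ nor $v$ lies on the edge $x$.

If $c=u^\pm$, then $c=u$ by cone-freeness, and the faces $012$ and $302$ have words $xx\bar u$ and $uux$. If $c=v^\pm$, then $c=v$, and the faces $123$ and $130$ have words $xx\bar v$ and $vvx$. Since $012$ and $123$ are both M\"obius faces, (3) holds in either case.

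Otherwise consider the square $1203$, with word $x\bar u\bar c\bar v$. It is of type $A$ if $v\ne u^\pm$ and of type $\BM$ if $v=u$. Finally, if $v=\bar u$, then the square $0132$ has word $x\bar u\bar x\bar u$, which is in \eqref{eq:klein}.
\end{proof}

\section{Clusters in cone-free triangulations}\label{sec:cluster}

\begin{thm}\label{thm:cluster}
Suppose the tetrahedron $\sigma$ of a cone-free triangulation of $M$ carries a cluster. Then at least one of the following holds:
\begin{enumerate}
\item $M$ contains a Klein bottle;
\item $T^3$ is a connected summand of $M$;
\item $\sigma$ has at least three M\"obius faces, and $L(5,2)$ is a connected summand of $M$;
\item $\sigma$ has a projective square or a 3--fold face;
\item some square $S$ of $\sigma$ of type $A$ or $\BM$ has a companion $P$ in another tetrahedron with $k(S,P)\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that (1), (3), (4) and (5) fail. Then every square of $\sigma$ has a companion. By Lemma~\ref{lem:pairs}, $\sigma$ has no square of type $\BM$, and
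\begin{equation}\label{eq:k3}
k(S,P)\ge3\quad\text{for every square $S$ of $\sigma$ of type $A$ and every companion $P$ of $S$.}
\end{equation}
By Lemmas~\ref{lem:types} and~\ref{lem:summand}(2), $\sigma$ has a square $S$ of type $A$.

\medskip
\emph{Outline:} We show that $\sigma$ has six distinct edges, that its squares have companions in a single tetrahedron, and that this tetrahedron is as in Lemma~\ref{lem:summand}(1).

\medskip
\emph{Claim 1: The six edges of $\sigma$ are distinct.}

If the two diagonals of $S$ are identified with each other but with no side, then $\sigma$ has a square of type $\BM$. So suppose that a diagonal is identified with a side. Label $\sigma$ so that $S=0132$ and $[01]=[12]=x$, and put $d=[02]$, $p=[03]$, $q=[13]$ and $r=[23]$. Then $S$ has word $xq\bar r\bar d$, the edges $x,q,r,d$ are distinct, and
\[
T_0=(x,d,p),\quad T_1=(\bar x,q,x),\quad T_2=(r,\bar d,\bar x),\quad T_3=(\bar r,\bar q,\bar p).
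\]
Let $\Delta\subset\Gamma$ be the tree formed by the path $T_0,x,T_1,\bar x,T_2$ and by the legs from $T_0$ to $d$, from $T_1$ to $q$, and from $T_2$ to $r$ and $\bar d$.

The wedges of $\sigma$ at $01$ and $12$ leave two gaps around the edge $x$. Let $x_1$ be the gap running anticlockwise from $T_0$ to $T_1$ at the letter $x$, and let $x_2$ be the other one. Write $\bar x_1,\bar x_2$ for the same two gaps at the letter $\bar x$. By (L2), the gap $\bar x_1$ runs anticlockwise from $T_2$ to $T_1$. Walking around $\Delta$, we therefore meet, in cyclic order,
\begin{equation}\label{eq:order}
d,\quad \text{the leg from $T_0$ to $p$},\quad x_1,\quad \bar x_2,\quad r,\quad \bar d,\quad \bar x_1,\quad q,\quad x_2 .
\end{equation}

Let $P$ be a companion of $S$. Its four corners and the path $\bar q,T_3,\bar r$ form three disjoint arcs, which meet $\Delta$ only in their endpoints. The endpoints of two such arcs cannot be interleaved in \eqref{eq:order}. Since $P$ has just one side on the edge $x$, the arcs end at $x_i$ and $\bar x_i$ for the same $i$. By \eqref{eq:k3} there are five possibilities:
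\[
\begin{array}{c|c|ccc}
&\text{word of }P&\multicolumn{3}{c}{\text{endpoints of the arcs}}\\ \hline
\text{(i)}& x\,\bar q\,r\,d &(\bar x,d)&(q,r)&(\bar d,x)\\
\text{(ii)}& \bar x\,\bar q\,r\,\bar d &(\bar x,d)&(q,r)&(\bar d,x)\\
\text{(iii)}& \bar x\,q\,r\,d &(x,q)&(r,d)&(\bar d,\bar x)\\
\text{(iv)}& \bar x\,\bar q\,\bar r\,d &(x,q)&(r,d)&(\bar d,\bar x)\\
\text{(v)}& \bar x\,\bar q\,r\,d &(x,d)&(q,r)&(\bar d,\bar x)
\end{array}
\]
In (i) and (ii), the arc $(q,r)$ separates $\bar d$ from both $x_1$ and $x_2$. In (iii) and (iv), the arc $(r,d)$ forces the other two arcs to end at $x_2$ and $\bar x_1$. So (v) holds, that is, $k(S,P)=4$. Here the arc $(q,r)$ forces $i=1$.

Let $\gamma$ be the cycle formed by the path $d,T_0,x$ and the arc $(x_1,d)$. The letters on $\gamma$ are $d,x,\bar q,\bar r$. Call the side of $\gamma$ containing the leg from $T_0$ to $p$ the \emph{inside}. By \eqref{eq:order}, the reversed letters $\bar d,\bar x,q,r$ all lie outside. The cycle passes through $T_0$ from $d$ to $x$ and through $T_3$ from $\bar q$ to $\bar r$. By (L1), the leg from $T_3$ to $\bar p$ is inside as well. So neither $p$ nor $\bar p$ is outside, and consequently neither is on $\gamma$. Thus the letter $p$ lies strictly inside, and its edge is distinct from $x,q,r,d$.

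It follows that the square $2130$, with word $\bar xq\bar pd$, is of type $A$. It is obtained from $S$ by interchanging the labels $0$ and $2$, so the argument above shows that its companion has all four letters reversed. This companion has word $x\bar qp\bar d$, and hence a corner $\{q,p\}$. The node of this corner is joined to a letter inside $\gamma$ and to a letter outside, so it lies on $\gamma$. But a node on $\gamma$ has two of its three letters on $\gamma$. This contradiction proves the claim.

\medskip
Relabel $\sigma$ so that $S=0123$ has word $abcd$, and put $u=[02]$ and $v=[13]$. Let $S'$ be the square $0132$, with word $av\bar c\bar u$. Choose companions $P$ of $S$ and $P'$ of $S'$.

\medskip
\emph{Claim 2: The squares $P$ and $P'$ lie in the same tetrahedron.}

Suppose not. We have
\[
T_0=(a,u,\bar d),\quad T_1=(\bar a,v,b),\quad T_2=(c,\bar u,\bar b),\quad T_3=(\bar c,\bar v,d).
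\]
The corners of $S$ and $P$ form disjoint cycles in $\Gamma$, whose number is given by \eqref{eq:table}. Orient them so that they enter each $T_i$ from a letter $a^\pm$ or $c^\pm$. By (L1), the legs from the $T_i$ to $u^\pm$ and $v^\pm$ all lie on the same side of their cycles, say on the left. We show that the legs of $P'$ at $a$ and $\bar a$ also lie on the left.

By \eqref{eq:k3}, and since the roles of $S$ and $S'$ can be interchanged, we may assume that either $k(S,P)=3$ or $k(S,P)=k(S',P')=4$. In the first case there is a single cycle, and all the letters $u^\pm,v^\pm$ are on its left. The corners of $P'$ join $a$ and $\bar a$ to such letters, as required.

In the second case there are two cycles: $\gamma_1$ through $\bar a,T_1,T_3$, and $\gamma_2$ through $a,T_0,T_2$. The square $P'$ has word $\bar a\bar vcu$, so it has corners $\{\bar v,a\}$ and $\{\bar u,\bar a\}$. The path from $T_3$ via $\bar v$ to $a$ shows that $\gamma_2$ is on the left of $\gamma_1$. The path from $T_2$ via $\bar u$ to $\bar a$ shows that $\gamma_1$ is on the left of $\gamma_2$. Both paths lie in the annulus between the cycles, which is on the left of each.

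So at both $a$ and $\bar a$, the cycle arrives along the leg of $P$, departs along the leg of $S$, and has the leg of $P'$ on its left. These three wedges therefore have the same cyclic order at the two ends of the edge $a$, contradicting (L2).

\medskip
\emph{Claim 3: The tetrahedron $\sigma'$ containing $P$ and $P'$ can be labelled so that $[ij]'=[ji]$ for all $i\ne j$.}

The pairs of opposite edges of $\sigma'$ are $\{a,c\}$, $\{b,d\}$ and $\{u,v\}$. So each square of $\sigma$ has a companion in $\sigma'$. Label $\sigma'$ so that $[01]',[12]',[23]',[30]'$ lie on the edges $a,b,c,d$. At least three of these four letters are reversed. After rotating the labels of both tetrahedra, we may assume that $[01]'=\bar a$ and $[23]'=\bar c$. If $[02]'=v^\pm$, then the square $1023$ of $\sigma'$ has word $av^\pm\bar cu^\pm$. This differs from $av\bar c\bar u$ in at most two letters, contradicting \eqref{eq:k3}.

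Hence $[ij]'=[ij]^\pm$ for all $i\ne j$. If some edge is not reversed, then by \eqref{eq:k3} all four edges adjacent to it are reversed. A face of $\sigma$ containing this edge and the corresponding face of $\sigma'$ then give a Klein bottle, by \eqref{eq:klein}. This proves the claim, and Lemma~\ref{lem:summand}(1) gives (2).
\end{proof}

\section{Copies of squares}\label{sec:copies}

Some further hypothesis is needed to draw a topological conclusion. Indeed, one can create a cluster in any triangulation by inserting, along a face, two tetrahedra glued to each other along three faces. We now treat alternatives (4) and (5) of Theorem~\ref{thm:cluster} for our two classes.

\subsection{Face-pair-reduced, face-generic triangulations}

The argument here follows the use of face-pair-reducedness in \cite[\S\S3.1 and 5]{LT}.

\begin{pro}\label{pro:fpr}
If a face-pair-reduced, face-generic triangulation of $M$ has a cluster, then $M$ contains a Klein bottle, or $T^3$ is a connected summand of $M$, or the triangulation is the double of a tetrahedron and $M=S^3$.
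\end{pro}

\begin{proof}
The three corners of a triangle or M\"obius face have different pairs of letters. So if two faces of tetrahedra have corners with the same letters, then they are glued by the map matching these corners, unless they are M\"obius faces whose sides opposite these corners lie on distinct edges.

The triangulation is cone-free, so Theorem~\ref{thm:cluster} applies. Alternative (3) and 3--fold faces are excluded by face-genericity. If $0123$ is a projective square, then the face $012$ is glued to $230$ by an even permutation of the vertices, contradicting orientability.

In alternative (5), label the two tetrahedra so that $S$ and $P$ are the squares $0123$, with $[01]'=[01]$, $[12]'=[12]$, $[23]'=[23]$ and $[30]'=[30]^\pm$. Adjacent sides of $S$ lie on distinct edges. So the two faces $012$ are glued by the identity on labels, as are the two faces $123$. Hence $[02]'=[02]$ and $[13]'=[13]$. Now the faces $013$ agree in their corners at $1$, and the faces $023$ agree in their corners at $2$. In both cases the opposite sides lie on the same edge $[30]^\pm$. So all four pairs of faces are glued by the identity.
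\end{proof}

\subsection{0--efficient triangulations}\label{subsec:eff}

In a 0--efficient triangulation, a square and its copy may enclose many tetrahedra. We show that the other two solutions of a cluster prevent this, and rule out copies altogether.

\begin{lem}\label{lem:copy}
Suppose $\sigma$ carries a cluster in a 0--efficient triangulation of $M\neq S^3$. Then no square of $\sigma$ with at least three distinct edges has a copy.
\end{lem}

\begin{proof}
Suppose such a square $S=0123$ has a copy $P$ in $\sigma'$, and label $\sigma'$ so that corresponding sides agree. Lemma~\ref{lem:near} gives an embedded sphere $\Sigma$, which bounds a ball $B$. The sphere meets the vertex link $L$ in four disjoint circles $\gamma_0,\dots,\gamma_3$. The circle $\gamma_i$ consists of the corners of $S$ and $P$ at $i$, perturbed near the repeated edge of $S$ if there is one. Let $R_i$ be the component of $L\setminus\Sigma$ that lies in $B$ and is adjacent to $\gamma_i$. Every component of $L\setminus\Sigma$ in $B$ is one of these \emph{regions}.

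Ignore the vertex ball and a thin neighbourhood of the repeated edge. Then $\Sigma$ cuts each of $\sigma,\sigma'$ into two halves on opposite sides, each half containing one diagonal. Every other tetrahedron lies on one side. Call the tetrahedra and halves in $B$ \emph{inner pieces}. Call an edge \emph{inner} if it belongs to an inner piece and is not an edge of $S$. All wedges at an inner edge belong to inner pieces.

\medskip
\emph{Step 1: The regions.}
Push an edge of an inner piece into that piece. The resulting arc ends in two different regions. Otherwise we could close it up within one region, obtaining a knot in $B$ isotopic to the edge loop, contrary to Lemma~\ref{lem:ball}.

We may assume that the inner half of $\sigma$ contains $v=[02]$. Its vertex $i$ lies in $R_i$. Applying the observation to its five edges shows that $R_0\neq R_2$, and that both differ from $R_1$ and $R_3$. In particular, $R_0$ and $R_2$ are discs.

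The sheets of $S$ and $P$ divide a neighbourhood of any edge of $S$ into sectors. Each sector in $B$ is adjacent to a side from some $i$ to $i+1$, and so runs from $R_i$ to $R_{i+1}$. Therefore an edge of an inner piece joining $R_0$ to $R_2$, or $R_1$ to $R_3$, is inner. Thus $v$ is inner, with the letter $v$ in $R_0$ and the letter $\bar v$ in $R_2$. The other diagonal $u=[13]$ is not inner. So the edge $v$ occurs only once in $\sigma$.

\medskip
\emph{Step 2: All six letters $[ij]$, $i<j$, of $\sigma$ and $\sigma'$ agree.}
Let $\alpha,\beta$ be the formal sums of the two pairs of opposite edges of $S$. Then $\alpha\ne\beta$. Up to sign, the other two squares of $\sigma$ have vectors
\begin{equation}\label{eq:other}
u+v-\alpha\qquad\text{and}\qquad u+v-\beta .
\end{equation}
These have coefficient $1$ at $v$ and coefficient $0$ at every other inner edge. No two of the three vectors of $\sigma$ are proportional. So the companions of these two squares lie in $\sigma'$ or in tetrahedra that are inner pieces.

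A tetrahedron that is an inner piece has its four vertices in four different regions. If it contains $v$, then the opposite edge joins $R_1$ to $R_3$ and so is a second inner edge. Each of these two edges occurs only once in the tetrahedron. Any of its vectors that involves $v$ therefore involves the second inner edge as well, and is not a multiple of either vector in \eqref{eq:other}.

Hence both companions lie in $\sigma'$. The edge $v$ is then the diagonal of the inner half of $\sigma'$, and comparing regions gives $[02]'=v$. Put $u'=[13]'$. The two vectors \eqref{eq:other} equal $u'+v-\alpha$ and $u'+v-\beta$ in some order. Adding them shows that $u'=u^\pm$.

Suppose $u'=\bar u$. If $u$ lies on an edge of $S$, then one of $\sigma,\sigma'$ has two equal letters leaving the vertex $1$ or the vertex $3$, contradicting cone-freeness. Otherwise one of the faces $013$ and $123$ of $\sigma$ has three distinct edges. This face and the corresponding face of $\sigma'$ have words of the form $abu$ and $ab\bar u$. They give a projective plane by Lemma~\ref{lem:cap}, which is impossible. So $u'=u$.

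\medskip
\emph{Step 3: A second sphere.}
One of the other two squares of $\sigma$, say $S^*$, has at least three distinct edges, since otherwise all sides of $S$ would lie on $u$. By Step 2 it has a copy in $\sigma'$. Apply Step 1 to $S^*$. Its inner diagonal is a side of $S$, so by symmetry we may assume that it has $0$ as a vertex. Let $v^*$ be the letter leaving $0$ along this diagonal, and let $R_0^*$ be the disc containing $v^*$ given by Step 1. Let $z$ be the third letter leaving $0$.

The nodes of $\sigma$ and $\sigma'$ at $0$ are both joined to $v,v^*,z$. These six legs divide $L$ into three bigons. Up to an isotopy crossing no letter other than $z$, the circle $\gamma_0$ is the cycle through $v^*$ and $z$, and $R_0$ is the union of the two bigons adjacent to $v$. Likewise $R_0^*$ is the union of the two bigons adjacent to $v^*$. So every letter other than $v,v^*,z$ lies in $R_0\cup R_0^*$.

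The letter $\bar v$ is such a letter, because the edge $v$ occurs once in $\sigma$. It is not in $R_0$, since it is in $R_2$. It is not in $R_0^*$, since $v$ is an unrepeated side of $S^*$ and so $\bar v$ lies on the sphere made from $S^*$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:3fold}
Suppose $M$ contains no Klein bottle, and $\sigma$ carries a cluster in a cone-free triangulation of $M$. If $\sigma$ has a 3--fold face, then some square of $\sigma$ with three distinct edges has a copy.
\end{lem}

\begin{proof}
Let $[01]=[12]=[20]=x$ and $p_i=[i3]$ for $i=0,1,2$. By cone-freeness, no $p_i$ lies on the edge $x$, and $p_i\ne p_j$ for $i\ne j$. If $p_i=\bar p_j$, then $\sigma$ has a square of the form $xxyy$, which gives a Klein bottle. So the four edges $x,p_0,p_1,p_2$ are distinct.

By \eqref{eq:rot}, $T_i=(x,\bar x,p_i)$ for $i=0,1,2$. The three paths $x,T_i,\bar x$ form a graph $\Theta$ with three complementary bigons. The third legs lie on the same side of these paths, so each bigon contains exactly one $p_i$. The letters $\bar p_0,\bar p_1,\bar p_2$ are joined to $T_3$ and hence lie in a single bigon. By symmetry we may assume that it is the one containing $p_0$.

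The square $S=1320$ has word $p_1\bar p_2xx$ and vector $\pm(p_1-p_2)$. Its companion $P$ lies in another tetrahedron, so no corner of $P$ joins different bigons. Thus the only possible corner of $P$ with both letters among $p_1^\pm,p_2^\pm$ is $\{\bar p_1,\bar p_2\}$. In particular, $P$ has a side on a third edge. This edge cancels in $w(P)$, so it occupies two adjacent sides, and $P$ has word $p_1\bar p_2yy$. Its corners contain a path through $p_2,y,\bar y,p_1$, which must meet $\Theta$. So $y=x^\pm$.

If $y=\bar x$, then $S$ and $P$ give $x^4=1$ in $\pi_1(M)$. However, a regular neighbourhood of the 3--fold face has fundamental group $\Z_3$, so its boundary consists of spheres, and $x$ has order three in $\pi_1(M)$. Hence $y=x$, and $P$ is a copy of $S$.
\end{proof}

\begin{pro}\label{pro:eff}
If a 0--efficient triangulation of $M$ has a cluster, then $M$ contains a Klein bottle or is one of $S^3$, $L(5,2)$, $T^3$.
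\end{pro}

\begin{proof}
Suppose that $M\neq S^3$ and that $M$ contains no Klein bottle. By Lemma~\ref{lem:ball}, Theorem~\ref{thm:cluster} applies. A projective square, or a pair with $k(S,P)=1$ in alternative (5), would give a projective plane. A 3--fold face, or a pair with $k(S,P)=0$, is excluded by Lemmas~\ref{lem:3fold} and~\ref{lem:copy}. So $T^3$ or $L(5,2)$ is a summand of the irreducible manifold $M$.
\end{proof}

\section{Obtaining triangulations with clusters}\label{sec:examples}

\subsection{Extending a subcomplex}

\begin{lem}\label{lem:extend}
Let $X\subset M$ be the image of finitely many tetrahedra under a piecewise linear map that identifies only edges and vertices. Suppose that the corners of the faces of $X$ form a connected simple graph on the letters of $X$, and that each tetrahedron has at most two M\"obius faces. Then $X$ is a subcomplex of a face-pair-reduced, face-generic triangulation of $M$.
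\end{lem}

\begin{proof}
Since the graph is connected, $X$ has one vertex, and the complement of $X$ in a small sphere around it consists of discs. So cutting $M$ along $X$ gives a compact 3--manifold $W$ whose boundary is triangulated by the faces of $X$. This triangulation extends over $W$. To see this, divide a collar into prisms, give its inner boundary the second barycentric subdivision, cone off the rectangles and then the prisms, and extend the simplicial triangulation of the inner boundary over the rest of $W$. Regluing gives a triangulation of $M$ containing $X$.

Now take the derived subdivision relative to $X$: star each tetrahedron, then each face, then each edge not in $X$ at an interior point. Afterwards every face not in $X$ has three distinct edges. The faces of $X$ are triangles or M\"obius faces, since the graph is simple. So the triangulation is cone-free, and in particular has no edge of degree one.

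Take the relative derived subdivision once more. The link of an old vertex had three distinct vertices in each triangle, and it undergoes a derived subdivision relative to its intersection with $X$, which is simplicial. So it becomes simplicial. The link of a new vertex is a subdivided boundary of a 3--simplex, or the suspension of a polygon with at least three sides. Thus all links are simplicial, and no two distinct faces have corners with the same letters. So the triangulation is face-pair-reduced. The M\"obius faces all lie in $X$, and a tetrahedron not in $X$ has at most one face in $X$. So the triangulation is face-generic.
\end{proof}

\begin{pro}\label{pro:build}
If $M$ contains a Klein bottle, then it has a face-pair-reduced, face-generic triangulation with a square $xxyy$, where $x,y$ are on distinct edges. If $T^3$ is a connected summand of $M$, then $M$ has a face-pair-reduced, face-generic triangulation with two tetrahedra as in Lemma~\ref{lem:summand}(1). In both cases there is a cluster.
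\end{pro}

\begin{proof}
Write the Klein bottle as a square with word $xxyy$. Thicken the interior of the square in the normal direction, with the thickness tending to zero at the boundary. This gives a tetrahedron with $[01]=[12]=x$ and $[23]=[30]=y$, whose diagonals $u=[02]$ and $v=[13]$ lie on opposite sides of the square. The triples of letters at its vertices are
\[
(x,u,\bar y),\quad(\bar x,v,x),\quad(y,\bar u,\bar x),\quad(\bar y,\bar v,y),
\]
so Lemma~\ref{lem:extend} applies. For the second statement, take $X=\sigma\cup\sigma'\subset\RR^3/\Z^3$ from the proof of Lemma~\ref{lem:summand}, form the connected sum inside the octahedron, and apply Lemma~\ref{lem:extend}. The clusters exist by \S\ref{subsec:comp}.
\end{proof}

\subsection{Crushing in the presence of a Klein bottle}

We use the crushing procedure of \cite{JR} in the form given by Burton \cite[Definition 1, Lemmas 3 and 4]{Bu}. Cut $M$ along a normal sphere and collapse the two boundary spheres to points. This gives a cell decomposition whose tetrahedral cells are the central regions of the tetrahedra containing no quadrilateral of the sphere. A finite sequence of moves turns it into a triangulation with exactly these tetrahedra. Each move flattens a triangular pillow, a bigonal pillow or a bigon face. Each move either preserves the manifold, or deletes a component consisting of a pillow, or cuts along a sphere or projective plane and caps off with balls.

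\begin{pro}\label{pro:crush}
If $M\ne L(4,1)$ is irreducible and contains a Klein bottle, then $M$ has a 0--efficient triangulation with a square $xxyy$, where $x,y$ are on distinct edges.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:build}, some triangulation of $M$ has a tetrahedron $\sigma$ with $[01]=[12]=x$ and $[23]=[30]=y$ on distinct edges. Choose one with the fewest tetrahedra. The square $0123$ is an embedded Klein bottle $K$. Suppose that $\Sigma$ is a normal sphere other than a vertex link.

Gluing the faces $012$ and $023$ abstractly along $02$, $x$ and $y$ gives a one-vertex triangulation of a Klein bottle, whose map to $M$ is homotopic to the inclusion of $K$. The sphere $\Sigma$ pulls back to normal curves on it. These are null-homotopic in $M$, so they bound discs in the Klein bottle by Lemma~\ref{lem:klein}. In a one-vertex triangulation of a surface, a normal curve bounding a disc links the vertex. Hence $\Sigma$ meets $x$, $y$ and $[02]$ equally often. The same holds for $[13]$, using the other two faces. It follows that $\Sigma\cap\sigma$ has no quadrilaterals and has equally many triangles at each vertex. The edges of the central region of $\sigma$ are therefore the middle segments of the edges of $\sigma$.

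Cutting along $\Sigma$ and collapsing thus gives a cell decomposition of $M\sqcup S^3$ with a tetrahedral cell, again called $\sigma$, that has a square $xxyy$ on two distinct edges. We claim that every move preserves this property. At each stage, every component is $M$ or $S^3$; neither contains a projective plane, as $M\ne\RR P^3$ by Lemma~\ref{lem:klein}. As long as the property holds, the component containing $\sigma$ contains a Klein bottle and so is $M$.

Flattening a pillow only removes wedges from the cycles of wedges around the edges. Flattening a bigon face with two distinct edges merges these edges. They cannot be $x$ and $y$, since $x\neq y^{\pm1}$ in $\pi_1(M)$ by Lemma~\ref{lem:klein}.

It remains to consider a bigon face $F$ with both sides on one edge $e$. As there is no projective plane, $F$ is a sphere, possibly with its two vertices identified. It is null-homologous modulo two, because $\pi_2(M)=0$. The two sides of $F$ divide the wedges around $e$ into two groups, and each group becomes an edge when $F$ is flattened. If two wedges of $\sigma$ were in different groups, then a path between them through the interior of $\sigma$, closed up near $e$, would cross $F$ exactly once. This is impossible, so the identifications of the sides of the square survive. This proves the claim.

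Since $\Sigma$ has a quadrilateral, we obtain a triangulation of $M$ with the same property and fewer tetrahedra. This contradiction shows that the chosen triangulation is 0--efficient.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), necessity is Proposition~\ref{pro:fpr}. Sufficiency follows from Proposition~\ref{pro:build} and, for $S^3$, from the double of a tetrahedron. The latter is face-pair-reduced and face-generic, and its two tetrahedra have the same pairs of opposite edges.

We next give minimal triangulations with clusters for the five manifolds in (3); see \cite{JR,Mat} for their minimal numbers of tetrahedra.
\begin{itemize}
\item Each of $S^3$ and $L(5,2)$, and also $L(4,1)$, has a triangulation with one tetrahedron, one vertex and two edges $e,e'$. The three vectors $w(S)$ are multiples of $e-e'$ and sum to zero, so there is a cluster.
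\item The minimal triangulations of $\RR P^3$ have clusters, as noted in \cite[\S5]{LT}.
\item For $L(3,1)$, glue two tetrahedra by the identity along three faces, and identify the remaining two faces by a rotation. This triangulation is minimal, and its two tetrahedra have the same pairs of opposite edges.
\item For $T^3$, cut the octahedron in the proof of Lemma~\ref{lem:summand} into four tetrahedra around a diagonal. This gives a triangulation with six tetrahedra, which is minimal. The tetrahedra $\sigma$ and $\sigma'$ have the same pairs of opposite edges.
\end{itemize}
None of the five manifolds contains a Klein bottle, by the first assertion of Lemma~\ref{lem:klein}.

For (2), necessity follows from Proposition~\ref{pro:eff} and the irreducibility of manifolds with 0--efficient triangulations. Sufficiency follows from Proposition~\ref{pro:crush} and from the above triangulations of $S^3$, $L(4,1)$, $L(5,2)$ and $T^3$, which are 0--efficient by \cite[Theorem 6.1]{JR}. The same theorem of \cite{JR} shows that the first assertion of (3) follows from (2).
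\end{proof}

\begin{rem}\label{rem:loop}
The manifold $S^3/Q_{4n}$ contains a Klein bottle. For $n\ge2$, its only minimal triangulation is the twisted layered loop \cite{JRT}. This has edges $h,e_1,\dots,e_n$, and the pairs of opposite edges of its $i$th tetrahedron are $\{h,h\}$, $\{e_i,e_i\}$ and $\{e_{i-1},e_{i+1}\}$, with indices modulo $n$. For $n\ge3$, the square with vector $\pm(2h-2e_i)$ has no companion, so there is no cluster. Hence part (3) of Theorem~\ref{thm:main} is not an equivalence.
\end{rem}

\end{document}
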